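# Deconvolution with an entirely unknown symmetric noise distribution: identifiability and optimal rates for one-sided signals

Claude

*Autonomous unpublished manuscript*

**Abstract:** We observe a single sample of $Y=\tau+X+\varepsilon$, where $\tau$ is an unknown endpoint, $X\ge0$ has an unknown density $f$, and the noise $\varepsilon$ has an unknown symmetric distribution. We first show that $\tau$, $f$ and the noise law are identified when $f$ is nonincreasing and not uniform, provided that the characteristic function of the noise vanishes on no interval. The same holds over the class of minimum phase signals. We then construct an estimator of $f$ which uses no further information on the noise. Over Sobolev-type classes of minimum phase densities with a jump at the endpoint, it adaptively attains the rate $n^{-2\beta/(2\beta+2\alpha+1)}$ for polynomially smooth noise and $(\log n)^{-2\beta/s}$ for exponentially smooth noise. These rates cannot be improved even when the noise law and the endpoint are known. For polynomially smooth noise we also find the minimax rate for $\tau$. For a generic compactly supported density with a jump at the endpoint, the minimum phase condition can be dropped.

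## 1. Introduction

### *Convolution model with unknown symmetric noise*

We observe
$$Y_j=\tau+X_j+\varepsilon_j,\qquad 1\le j\le n,\tag{1}$$
where $(X_j)$ and $(\varepsilon_j)$ are independent i.i.d. sequences and $\tau\in\mathbb R$ is unknown. The signal $X_j$ is nonnegative, with $0$ in its support and unknown density $f$. The law $g$ of the noise is **symmetric and otherwise unknown**. It need not have a density. We write $\Phi^f(z)=\int e^{izx}f(x)\,dx$, and similarly $\Phi^g$ and $\Phi^p$ for the characteristic functions of the noise and of the observations.

Model (1) is also the cross-sectional stochastic frontier model of Aigner, Lovell and Schmidt [1]. There $\tau$ is the frontier and $X$ the inefficiency, usually taken to be half-normal or exponential.

The function $\Phi^f$ is defined on $\mathbb C_+=\{\operatorname{Im}z\ge0\}$. We say that a law on $[0,\infty)$ with $0$ in its support is **minimum phase** if its Fourier transform has no zero in $\mathbb C_+$. This class is stable under convolution. It contains all infinitely divisible laws with left endpoint $0$ and, as we shall see, all nonincreasing densities except step functions on a lattice.

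Rates of convergence require quantitative classes. Fix an arbitrarily small $\eta\in(0,1/2]$ and let $\gamma_a(x)=x^{a-1}e^{-x}1_{x>0}/\Gamma(a)$. For $\kappa\ge1$, $\beta>\kappa+1/2$ and $L>1$, let $\mathcal F=\mathcal F(\kappa,\beta,L)$ be the set of densities on $(0,\infty)$ with $\int x^\eta f\le L$ that satisfy the next two assumptions.

**Assumption (A)** $|\Phi^f(u)|\ge L^{-1}(1+|u|)^{-\kappa}$ for all real $u$.

**Assumption (B)** $f=\sum_{0\le j\le\beta}c_j\gamma_{\kappa+j}+r$, where $c_0\ge L^{-1}$, $|c_j|\le L$ and
$$\int(1+|u|)^{2\beta}|\Phi^r(u)|^2du\le L^2,\qquad |\Phi^r(u)|\le L(1+|u|)^{-\kappa-1/2}.$$

Thus $f$ behaves like $x^{\kappa-1}$ at the endpoint and has Sobolev smoothness $\beta$ elsewhere. The main case is $\kappa=1$, a jump. Then (B) holds for some $L$ whenever $f(0+)>0$ and $f$ has $\lceil\beta\rceil$ derivatives in $\mathbb L_1\cap\mathbb L_2(0,\infty)$. Given (B), Assumption (A) holds for some $L$ as soon as $\Phi^f$ has no real zero.

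We denote by $\mathcal F_0$ the minimum phase members of $\mathcal F$. The exponential, half-normal and half-Student densities belong to $\mathcal F_0(1,\beta,L)$ for every $\beta$ and a suitable $L$.

Let $\mathcal G$ be the set of all symmetric laws with $\mathbb E|\varepsilon|^\eta\le L$. Its **polynomially smooth** and **exponentially smooth** subclasses are, for $\alpha>0$ and $0<s\le2$,
$$\mathcal P(\alpha)=\{g\in\mathcal G:\Phi^g(u)\ge L^{-1}(1+|u|)^{-\alpha}\},\qquad \mathcal E(s)=\{g\in\mathcal G:\Phi^g(u)\ge L^{-1}e^{-L|u|^s}\}.$$
Every symmetric stable law of index $s>\eta$ lies in $\mathcal E(s)$ for large $L$.

For known $g$, optimal rates go back to Fan [7]. For unknown $g$, most methods need more data, such as a sample of pure noise [17] or repeated measurements [6]. With a single sample, minimax results have been confined to parametric noise. Matias [16] and Butucea and Matias [3] treat an unknown scale, which slows down the rates. Butucea, Matias and Pouet [4], whose paper is our starting point, take $\Phi^g(u)=e^{-|u|^s}$ with $s$ in a grid of $O(\log n)$ points. Under a lower bound like (A), they recover the rates of the known noise case. We ask whether this can be done when the grid is replaced by all symmetric laws.

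Three works allow a nonparametric noise without additional data.

- Delaigle and Hall [5] observed that symmetric noise with a positive Fourier transform leaves the phase of the signal unchanged. They assume that the signal is the law of least variance having its phase, and estimate it consistently.
- Florens, Simar and Van Keilegom [8] study model (1) through odd cumulants, with $f$ in a flexible parametric family. Earlier work on frontiers let the noise level tend to zero [11] or took the noise to be Gaussian [14].
- Gassiat, Le Corff and Lehéricy [9] obtain logarithmic rates for multivariate signals with dependent components. Their method does not apply in dimension one.

To our knowledge, neither identifiability under monotonicity alone nor any minimax rate was known in model (1) with nonparametric $f$ and $g$. We obtain both, and find that ignorance of the noise law costs nothing in rate. Some structure on $f$ is unavoidable, since a symmetric factor of $X$ can be moved into the noise. In particular, our signal classes do not contain those of [4].

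The use of the phase is due to [5]. That the phase of a minimum phase transform determines its modulus is classical in physics and signal processing [20, 12]. The location of the zeros for monotone densities goes back to Pólya [18]. Here the phase contains an unknown linear term and is observed with growing error on a bounded range. We show that it can be extrapolated, and the nonlinear reconstruction carried out, without loss.

### *Roadmap*

Section 2 deals with identifiability. Section 3 presents the estimators, their rates and the matching lower bounds, and then removes the minimum phase condition for compactly supported signals. All proofs are in Section 4.

## 2. Identifiability

No smoothness or moment is assumed in this section.

**Theorem 1.** *Let $\tau+X+\varepsilon$ and $\tau'+X'+\varepsilon'$ be sums of independent terms with the same law. Assume that $\varepsilon$ and $\varepsilon'$ are symmetric and that the characteristic function of $\varepsilon$ vanishes on no interval. Then $\tau=\tau'$, $X\overset d=X'$ and $\varepsilon\overset d=\varepsilon'$ in each of the following cases:*

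*(i) $X$ and $X'$ are minimum phase;*

*(ii) $X$ and $X'$ have nonincreasing densities on $(0,\infty)$, and $X$ is not uniform.*

The exception is necessary. A uniform variable on $[0,h]$ is the sum of $h/4$, a uniform variable on $[0,h/2]$ and a symmetric variable with values $\pm h/4$.

Theorem 1 gives a consistent estimator with no tuning parameter. Among all triples $(\tau,f,g)$ with $f$ nonincreasing and $g$ symmetric, let $(\tau_n,f_n,g_n)$ minimize, up to $1/n$, the Lévy distance between the law of (1) and the empirical law.

**Corollary 1.** *If $f$ is nonincreasing and not uniform, and $\Phi^g$ vanishes on no interval, then almost surely $\tau_n\to\tau$, $\|f_n-f\|_1\to0$ and $g_n\to g$ weakly.*

## 3. Adaptive estimation and optimal rates

### 3.1. The procedure

Fix an integer $J$, which serves as an upper bound on the smoothness: we assume $\beta\le J$ throughout. For a real function $h$ on $(0,\infty)$, put
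$$\mathcal Hh(u)=\frac{2u^2}{\pi}\,\mathrm{p.v.}\!\int_0^\infty\frac{h(v)}{v(v^2-u^2)}\,dv .$$

**Proposition 1.** *Let $f\in\mathcal F$ and let $\theta$ be the continuous argument of $\Phi^f$ on $[0,\infty)$ with $\theta(0)=0$. Then $\Phi^f$ has finitely many zeros $z_1,\dots,z_m$ in $\mathbb C_+$, counted with multiplicity, and*
$$\Phi^f=Q_f\exp(\mathcal H\theta+i\theta)\ \text{ a.e. on }(0,\infty),\qquad Q_f(u)=\prod_{j=1}^m\Big(1-\frac u{z_j}\Big)\Big(1-\frac u{\bar z_j}\Big).\tag{2}$$
*Moreover $\theta(u)=\sum_{j=0}^Ja_ju^{-j}+\rho(u)$, where $a_0=(\kappa/2+m)\pi$ and, for $T\ge u_0$,*
$$\sup_{u\ge T}|\rho(u)|\le CT^{-1/2},\qquad\int_T^\infty\rho^2\le CT^{2(\kappa-\beta)}.\tag{3}$$
*The constants $u_0$ and $C$ are uniform over $\mathcal F$.*

On $\mathcal F_0$ we have $Q_f=1$. We therefore estimate the phase up to a frequency $T$, extrapolate it by least squares, and apply (2).

Let $\hat\Phi(u)=n^{-1}\sum_je^{iuY_j}$ and $\hat M(T)=\min_{[0,T]}|\hat\Phi|$. The candidate frequencies are
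$$\mathcal T=\{T=2^k:\ \log\log n\le T\le n,\ \hat M(T)\ge n^{-1/2}\log n\}.$$
Let $\hat\vartheta$ be the continuous argument of $\hat\Phi$ on $[0,\max\mathcal T]$ with $\hat\vartheta(0)=0$. Let $V$ be the span of $u,1,u^{-1},\dots,u^{-J}$. Write the $\mathbb L_2(T/2,T)$-projection of a function $h$ on $V$ as $\tau_T(h)u+\Pi_Th(u)$, where $\Pi_Th$ is a polynomial in $1/u$. For $T\in\mathcal T$ and $t\in\mathbb R$, define
$$\hat\tau_T=\tau_T(\hat\vartheta),\qquad 
\hat\theta_{T,t}(u)=\begin{cases}\hat\vartheta(u)-tu,&0<u\le T,\\ \Pi_T\hat\vartheta(u),&u>T,\end{cases}
\qquad\hat\Psi_{T,t}=\exp(\mathcal H\hat\theta_{T,t}+i\hat\theta_{T,t}).$$
Extend $\hat\Psi_{T,t}$ to $u<0$ by conjugation. Let $\hat f_{T,t}$ be its inverse Fourier transform if $\|\hat\Psi_{T,t}\|_2\le n$, and $0$ otherwise. Any estimator left undefined is set to $0$.

We select $T$ by a lack-of-fit rule in the spirit of Lepski [15]. Let $\hat R(S)$ be the $\mathbb L_2(S/4,S)$-distance from $\hat\vartheta$ to $V$, and let
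$$\hat\sigma(S)=\frac{(S+\log^2n)^{1/2}}{\sqrt n\,\hat M(S)} .$$
Let $\hat T$ be the largest $S\in\mathcal T$ with $\hat R(S)>4\hat\sigma(S)$, or $\min\mathcal T$ if there is none. Put $\hat\tau=\hat\tau_{\hat T}$, and write $\hat\theta$, $\hat\Psi$, $\hat f$ for the estimators with $(T,t)=(\hat T,\hat\tau)$. They depend only on the data and on $J$.

### 3.2. Density estimation

Let $M_g(T)=\min_{[0,T]}\Phi^g$.

**Theorem 2.** *Let $1\le\kappa<3/2$. There are $C$ and $n_0$, depending only on $\kappa,\beta,L,\eta,J$, such that for all $n\ge n_0$, $\tau\in\mathbb R$, $f\in\mathcal F_0$ and $g\in\mathcal G$,*
$$\mathbb E\|\hat f-f\|_2^2\le C\Big\{T^{-2\beta}+\frac{T+\log^4n}{nM_g(T)^2}\Big\}\tag{4}$$
*for every power of two $T$ satisfying*
$$\log\log n\le T\le n,\qquad M_g(T)\ge T^\kappa n^{-1/2}\log^2n.\tag{5}$$

Apart from the term $\log^4n$, (4) is the usual bias and variance bound of deconvolution with known noise. Set
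$$T_n=n^{1/(2\beta+2\alpha+1)}\ \text{ for }\mathcal P(\alpha),\qquad T_n=\Big(\frac{\log n}{4L}\Big)^{1/s}\ \text{ for }\mathcal E(s).$$

**Corollary 2.** *Let $1\le\kappa<3/2$. Uniformly over $\tau\in\mathbb R$ and over $g$ in $\mathcal P(\alpha)$, respectively $\mathcal E(s)$,*
$$\sup_{f\in\mathcal F_0}\mathbb E\|\hat f-f\|_2^2=O(T_n^{-2\beta}),\qquad\sup_{f\in\mathcal F}\mathbb P\big(|\hat\tau-\tau|>CT_n^{\kappa-\beta-3/2}\big)=O(n^{-3}).$$

The result for $\tau$ does not require the minimum phase condition.

### 3.3. Minimax rates

For polynomially smooth noise, a non-adaptive choice of the frequencies improves the rate for $\tau$ and covers every $\kappa\ge1$. Let
$$\varphi_n=n^{-\frac{2\beta}{2\beta+2\alpha+1}},\qquad\psi_n=n^{-\frac{2\beta-2\kappa+3}{2\beta+2\alpha}}.$$
Note that $\psi_n=o(\varphi_n)$ when $\kappa\le3/2$.

**Theorem 3.** *Let $\kappa\ge1$. Take powers of two $T\asymp n^{1/(2\beta+2\alpha+1)}$ and $T'\asymp n^{1/(2\beta+2\alpha)}$, and put $\tilde\tau=\hat\tau_{T'}$, $\tilde f=\hat f_{T,\tilde\tau}$. Uniformly over $\tau\in\mathbb R$ and $g\in\mathcal P(\alpha)$,*
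$$\sup_{f\in\mathcal F}\mathbb E\big(|\tilde\tau-\tau|^2\wedge1\big)=O(\psi_n),\qquad\sup_{f\in\mathcal F_0}\mathbb E\|\tilde f-f\|_2^2=O(\varphi_n+\psi_n).$$

The matching lower bounds already hold for one **known** noise law in each class.

**Theorem 4.** *Let $\kappa\ge1$ and let $L$ be large enough. Up to positive constants, the minimax risks over $\mathcal F_0$, for the losses of Theorem 3, are at least*

*(i) $\varphi_n$ for $f$, if $\tau=0$ and $\Phi^g(u)=(1+|u|)^{-\alpha}$;*

*(ii) $\psi_n$ for both $\tau$ and $f$, if $\tau$ is unknown, $\Phi^g(u)=(1+|u|)^{-\alpha}$ and $\alpha+\kappa>3/2$;*

*(iii) $(\log n)^{-2\beta/s}$ for $f$, if $\tau=0$ and $\Phi^g(u)=e^{-|u|^s}$ with $\eta<s\le2$.*

Thus the density rates of Corollary 2 are optimal, with no loss due to adaptation to $\beta$, $\kappa$, $\tau$ or $g$. Both rates of Theorem 3 are optimal when $\alpha+\kappa>3/2$. We make no optimality claim for $\tau$ under exponentially smooth noise.

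### 3.4. Signals that are not minimum phase

By (2), the phase determines $\Phi^f$ up to a polynomial factor. This factor can be estimated if $f$ vanishes beyond a known point $\ell$.

Put $\hat m=\lfloor\hat\theta(\infty)/\pi\rfloor$. Among real even polynomials $Q$ of degree at most $2\hat m$ with $Q(0)=1$, let $\hat Q$ minimize the $\mathbb L_2(\ell,\infty)$-norm of the inverse Fourier transform of $Q\hat\Psi$. Let $f^*$ be the inverse Fourier transform of $\hat Q\hat\Psi$. We use the continuous analogue of the condition of Hayes, Lim and Oppenheim [12].

**Assumption (Z)** The entire functions $\Phi^f(z)$ and $\Phi^f(-z)$ have no common zero.

**Corollary 3.** *Let $1\le\kappa<3/2$ and let $f\in\mathcal F$ be supported in $[0,\ell]$ and satisfy* (Z)*. Then $\|f^*-f\|_2^2=O_{\mathbb P}(T_n^{-2\beta})$, uniformly over $\tau$ and over $g$ in $\mathcal P(\alpha)$, respectively $\mathcal E(s)$.*

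*Moreover, for an integer $\beta\ge2$, let $\mathcal C$ be the set of densities in $C^\beta[0,\infty)$ that vanish beyond $\ell$ and have $f(0)>0$. The assumptions hold, with $\kappa=1$ and some $L$, on an open dense subset of $\mathcal C$ for the $C^\beta$-norm.*

## 4. Proofs

The positive constants $c,C$ may change from line to line, and $n$ is assumed large. Except in the proof of Corollary 3, constants and $o(1)$ terms are uniform over the classes considered.

*Proof of Theorem 1.* (i) The function $R(z)=e^{i(\tau-\tau')z}\Phi^X(z)/\Phi^{X'}(z)$ is continuous and zero-free on $\mathbb C_+$. In the interior it is a quotient of bounded holomorphic functions. Since $R\,\Phi^\varepsilon=\Phi^{\varepsilon'}$ on $\mathbb R$, it is real on a dense subset of $\mathbb R$, hence on $\mathbb R$. By Schwarz reflection it extends to a zero-free entire function.

Krein's theorem [19, Chapter 6] states that an entire function which is a quotient of bounded holomorphic functions in each of the two half-planes has exponential type. Hence $R(z)=e^{az}$ by Hadamard's theorem. As $R(-u)=\overline{R(u)}=R(u)$, we get $a=0$. So $\tau+X\overset d=\tau'+X'$ and $\varepsilon\overset d=\varepsilon'$. Comparing left endpoints gives $\tau=\tau'$.

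(ii) Write the density of $X$ as $f(x)=\mu((x,\infty))$, where $\mu$ is a measure on $(0,\infty)$ with $\int y\,d\mu=1$. By Fubini's theorem,
$$-iz\Phi^f(z)=\int(1-e^{izy})\,d\mu(y),\qquad z\in\mathbb C_+.\tag{6}$$
The integrand has positive real part unless $e^{izy}=1$. So the integral vanishes only if $e^{izy}=1$ for $\mu$-almost all $y$. If $\mu$ is not carried by a lattice $h\mathbb N$, then $X$ is minimum phase, and we set $D=X$ and $h=0$.

Otherwise take the largest such $h$. Then $X\overset d=D+hU$, where $U$ is uniform on $[0,1]$ and $D$ is independent of $U$, with nonincreasing masses at $0,h,2h,\dots$ The integral in (6) equals $(1-e^{ihz})\Phi^D(z)/h$. If $\Phi^D(z)=0$, the maximality of $h$ forces $e^{ihz}=1$, and then $\Phi^D(z)=1$, a contradiction. So $D$ is minimum phase.

In both cases
$$Y\overset d=(\tau+h/2)+D+\{\varepsilon+h(U-1/2)\}.\tag{7}$$
The last term is symmetric, and its characteristic function vanishes on no interval. Decomposing $X'$ in the same way and applying (i), we get $D\overset d=D'$ and $\tau+h/2=\tau'+h'/2$.

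If $D$ has a density, then $h=h'=0$. If not, $D$ is nondegenerate because $X$ is not uniform, and both $h$ and $h'$ equal its smallest positive atom. Hence $\tau=\tau'$ and $X\overset d=X'$. Since $\Phi^f$ has isolated real zeros, $\varepsilon\overset d=\varepsilon'$. $\square$

*Proof of Corollary 1.* Almost surely, the fitted laws converge weakly to the law of $Y$. Given $\delta<1/2$, they therefore all give mass more than $1-\delta$ to an interval of some fixed length $a$. The concentration function of a sum is at most that of each term, so the same is true of $f_n$ and $g_n$. For $f_n$ the interval can be taken to be $[0,a]$, and for $g_n$ it contains $0$ by symmetry. So both sequences are tight, and $\tau_n$ is bounded.

Let $(\tau',X',\varepsilon')$ be a limit point. The law of $X'$ consists of a mass $\pi_0\ge0$ at $0$ and a nonincreasing density on $(0,\infty)$. If $\pi_0>0$, the right side of (6) gains the term $-iz\pi_0$, which has nonnegative real part and is nonzero for $z\ne0$. Then $X'$ is minimum phase, and (7) with Theorem 1(i) gives $X'\overset d=D$. This is impossible, since $D$ has either a density or a positive atom.

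So $\pi_0=0$, and Theorem 1(ii) identifies the limit. Weak convergence of monotone densities implies convergence almost everywhere, hence in $\mathbb L_1$. $\square$

From now on, let $\lambda=\min(\kappa,2)$ and
$$w(u)=u^{-1-\eta/2}1_{u\le1}+u^{-2\lambda}1_{u>1},\qquad\|h\|_w^2=\int_0^\infty|h|^2w .$$
Assumption (B) implies $\|f\|_\infty\le C$ and $|\Phi^f|^2\le Cw$ on $(0,\infty)$. Part (c) of the next lemma is the stability estimate behind all our upper bounds.

**Lemma 1.** *(a) $\|\mathcal Hh\|_w\le C\|h\|_w$.*

*(b) Let $F$ be continuous on $\mathbb C_+$ and holomorphic inside, with $F(-\bar z)=\overline{F(z)}$, $F(z)=O(|z|^\eta)$ at $0$ and $F(z)=O(\log|z|)$ at infinity. Then $\operatorname{Re}F=\mathcal H(\operatorname{Im}F)$ a.e. on $(0,\infty)$.*

*(c) There is $\delta_0>0$ such that every real $h\in\mathbb L_2(w)$ with $\|h\|_\infty\le\delta_0$ satisfies*
$$\|\exp(\mathcal Hh+ih)-1\|_w\le C\|h\|_w .$$

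*Proof of Lemma 1.* (a) With $k(y)=h(\sqrt y)/y$, we have
$$\frac{\mathcal Hh(\sqrt x)}x=\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{k(y)}{y-x}dy,\qquad\|h\|_w^2=\frac12\int_0^\infty k^2W,$$
where $W(x)=|x|^{3/2}w(|x|^{1/2})$. This weight equals $|x|^{1-\eta/4}$ for $|x|\le1$ and $|x|^{3/2-\lambda}$ for $|x|>1$. Both exponents lie in $(-1,1)$, so $W$ is a Muckenhoupt $A_2$ weight. The Hilbert transform is bounded on $\mathbb L_2(W)$ for every such weight [13].

(b) Let $\operatorname{Im}z>0$. The growth conditions justify Cauchy's formula for $F(z)/z$:
$$\frac{F(z)}z=\frac1{2\pi i}\int_{\mathbb R}\frac{F(v)\,dv}{v(v-z)},\qquad0=\int_{\mathbb R}\frac{F(v)\,dv}{v(v-\bar z)}.$$
Combine the first identity with the conjugate of the second. Since $\operatorname{Im}F$ is odd, we obtain
$$F(z)=\frac{2z^2}\pi\int_0^\infty\frac{\operatorname{Im}F(v)}{v(v^2-z^2)}dv .\tag{8}$$
The Plemelj formula for the boundary values gives the claim.

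(c) First let $h\in C_c^\infty(0,\infty)$. Let $G$ be the right side of (8) with $h$ in place of $\operatorname{Im}F$. It is bounded and continuous on $\mathbb C_+$, is $O(|z|^2)$ at $0$, and has boundary values $\mathcal Hh+ih$. So $F=e^G-1$ satisfies the assumptions of (b), and $\|F\|_w<\infty$. On $(0,\infty)$,
$$|\operatorname{Im}F|=|1+F|\,|\sin h|\le|h|+\delta_0|F|.$$
By (a) and (b),
$$\|F\|_w\le C_1\|\operatorname{Im}F\|_w\le C_1\|h\|_w+C_1\delta_0\|F\|_w .$$
Take $\delta_0=1/(2C_1)$.

A general $h$ is an $\mathbb L_2(w)$-limit of such functions $h_k$, with the same bound $\delta_0$. By (a), $h_k\to h$ and $\mathcal Hh_k\to\mathcal Hh$ a.e. along a subsequence. Fatou's lemma concludes. $\square$

*Proof of Proposition 1.* The function $r$ is integrable and supported in $[0,\infty)$. So $(1-iz)^{\kappa+1/2}\Phi^r(z)$ has polynomial growth in $\mathbb C_+$. It is bounded on $\mathbb R$, hence on $\mathbb C_+$ by the Phragmén–Lindelöf principle. Since $\gamma_a$ has transform $(1-iz)^{-a}$, we get $(1-iz)^\kappa\Phi^f(z)\to c_0$ as $z\to\infty$ in $\mathbb C_+$.

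By (A) there is no real zero, so the zeros are finite in number. They are invariant under $z\mapsto-\bar z$. Hence $Q_f$ is even, and it is positive on $\mathbb R$.

Let $F$ be the continuous logarithm of $\Phi^f/Q_f$ on $\mathbb C_+$ with $F(0)=0$. Then $F(-\bar z)=\overline{F(z)}$ and $\operatorname{Im}F=\theta$ on $(0,\infty)$. The moment condition gives $F(z)=O(|z|^\eta)$ at $0$. The function $F(z)+(\kappa+2m)\operatorname{Log}(1-iz)$ has a finite limit at infinity, and this limit is real because the function is real on the imaginary axis. Thus $\theta(\infty)=(\kappa/2+m)\pi$, and Lemma 1(b) gives (2).

For $u>1$, write
$$\Phi^f(u)=c_0(-iu)^{-\kappa}\{P(1/u)+y(u)\},\qquad P(x)=\sum_j\frac{c_j}{c_0}(ix)^j(1+ix)^{-\kappa-j},$$
where $|y(u)|=u^\kappa|\Phi^r(u)|/c_0$. The function $P$ is holomorphic and uniformly bounded on $|x|\le1/2$, with $P(0)=1$. Choose $u_0$ such that $|P(x)-1|\le1/4$ for $|x|\le2/u_0$ and $|y(u)|\le1/4$ for $u\ge u_0$.

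On $[u_0,\infty)$, $\theta(u)$ and $\operatorname{Im}\operatorname{Log}\{P(1/u)+y(u)\}$ differ by a constant. A Taylor expansion of $\operatorname{Log}P$ gives the announced form, with
$$|\rho(u)|\le C\{u^{-J-1}+u^\kappa|\Phi^r(u)|\}.$$
Now (3) follows from (B). $\square$

Let $\zeta=\hat\Phi-\Phi^p$.

**Lemma 2.** *For $f\in\mathcal F$ and $g\in\mathcal G$, there is an event $\Omega$ of probability at least $1-Cn^{-3}$ on which*
$$\sup_{[0,n]}|\zeta|\le C\sqrt{\frac{\log n}n},\qquad\int_0^S|\zeta|^2\le\frac{4(S+\log^2n)}n\quad\text{for all powers of two }S\in[1,n].$$
*Moreover $\mathbb E|\zeta(u)|^2\le C\min(u^\eta,1)/n$ for $u>0$.*

*Proof of Lemma 2.* As $|\zeta|$ does not depend on $\tau$, take $\tau=0$, so that $\mathbb E|Y|^\eta\le2L$. The last claim follows from $n\mathbb E|\zeta|^2=1-|\Phi^p|^2$.

By Markov's inequality, $n^{-1}\sum|Y_j|^\eta\le n^3$ outside an event of probability $Cn^{-3}$, and then $|\zeta(u)-\zeta(v)|\le Cn^3|u-v|^\eta$. Hoeffding's inequality on a grid of mesh $n^{-4/\eta}$ gives the first bound.

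Next, $Z=\|\zeta\|_{\mathbb L_2(0,S)}$ is the supremum of the centred empirical means of the functions $y\mapsto\operatorname{Re}\int_0^Sh(u)e^{iuy}du$, with $h$ in a countable dense subset of the unit ball. These functions are bounded by $b=\sqrt S$. By Plancherel's formula their variances are at most $v=2\pi\|f\|_\infty$. Talagrand's inequality [2] gives, with probability at least $1-e^{-x}$,
$$Z\le\tfrac32\mathbb EZ+\sqrt{2vx/n}+Cbx/n .$$
Use $\mathbb EZ\le\sqrt{S/n}$, take $x=4\log n$, and apply a union bound over $S$. $\square$

*Bounds at a fixed frequency.* Let $f\in\mathcal F$, $g\in\mathcal G$ and $T\in\mathcal T$, and work on $\Omega$. On $[0,T]$ we have $|\zeta/\hat\Phi|\le C(\log n)^{-1/2}$. So $\Phi^p$ does not vanish there, $\Phi^g$ is positive, and the phase error is
$$\xi(u):=\hat\vartheta(u)-\tau u-\theta(u)=\operatorname{Im}\operatorname{Log}\{1+\zeta(u)/\Phi^p(u)\}.$$
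It follows that, on $[0,T]$,
$$|\xi|\le\frac32\frac{|\zeta|}{|\hat\Phi|}\le2\frac{|\zeta|}{|\Phi^p|},\qquad\sup|\xi|=o(1),\qquad\|\xi\|_{\mathbb L_2(0,T)}\le3\hat\sigma(T).\tag{9}$$

Write $\|\cdot\|_T$ for the $\mathbb L_2(T/2,T)$-norm. The space $V$ is finite-dimensional and invariant under dilations. Hence $\tau_T(h)=T^{-2}\int_{T/2}^Tk_0(u/T)h(u)\,du$ for a fixed bounded function $k_0$, and
$$T|\tau_T(h)|+\sup_{u\ge T}|\Pi_Th(u)|\le CT^{-1/2}\|h\|_T.\tag{10}$$
Since $\hat\vartheta-\rho-\xi=\tau u+\sum_ja_ju^{-j}$ belongs to $V$,
$$\hat\tau_T-\tau=\tau_T(\rho+\xi),\qquad\hat\theta_{T,t}-\theta=\begin{cases}\xi+(\tau-t)u,&u\le T,\\ \Pi_T(\rho+\xi)-\rho,&u>T.\end{cases}$$
By (3), (9), (10) and $T\ge\log\log n$, we obtain, uniformly in $T\in\mathcal T$,
$$T|\hat\tau_T-\tau|=o(1),\qquad\|\hat\theta_{T,t}-\theta\|_\infty\le T|t-\tau|+o(1),\tag{11}$$
$$\|\hat\theta_{T,t}-\theta\|_w^2\le C\Big\{\int_0^T\xi^2w+T^{2(\kappa-\lambda-\beta)}+(t-\tau)^2\int_0^Tu^2w\Big\}.\tag{12}$$

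By (2), $Q_f\hat\Psi_{T,t}-\Phi^f=\Phi^f\{\exp(\mathcal Hd+id)-1\}$ with $d=\hat\theta_{T,t}-\theta$. Lemma 1(c) and (11) therefore give
$$\|Q_f\hat\Psi_{T,t}-\Phi^f\|_2\le C\|\hat\theta_{T,t}-\theta\|_w\qquad\text{whenever }T|t-\tau|\le\delta_0/2.\tag{13}$$

Finally, let $T$ be a deterministic power of two satisfying (5). By (A), $T\in\mathcal T$ on $\Omega$. By (9), (A) and Lemma 2,
$$\mathbb E\Big[1_\Omega\int_0^T\xi^2w\Big]\le\frac{CT^{2(\kappa-\lambda)+1}}{nM_g(T)^2}.\tag{14}$$

For $f\in\mathcal F_0$, setting the estimator to zero when $\|\hat\Psi_{T,t}\|_2>n$ can only reduce the loss. It also limits the contribution of $\Omega^c$ to the risk to $O(1/n)$. So it suffices to bound the left side of (13) on $\Omega$.

*Proof of Theorem 2.* We allow any $f\in\mathcal F$. Here $\lambda=\kappa$ and $\int_0^Tu^2w\le CT^{3-2\kappa}$. Write $\hat\theta_S=\hat\theta_{S,\hat\tau_S}$, and fix $T$ satisfying (5).

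For $t=\hat\tau_T$, (10) shows that the last term of (12) is at most $CT^{-2\kappa}\|\rho+\xi\|_T^2$, which is dominated by the first two. With (14), this gives
$$\mathbb E\big[1_\Omega\|\hat\theta_T-\theta\|_w^2\big]\le C\Big\{T^{-2\beta}+\frac T{nM_g(T)^2}\Big\}.\tag{15}$$

We next compare two consecutive frequencies $S/2,S\in\mathcal T$. The differences $\hat\theta_S-\hat\theta_{S/2}$ and $\hat\tau_S-\hat\tau_{S/2}$ are linear in $\hat\vartheta$ and vanish on $V$. We may therefore replace $\hat\vartheta$ by its residual $h$ from the best approximation on $(S/4,S)$, whose norm on that interval is $\hat R(S)$. By (10),
$$|\hat\theta_S-\hat\theta_{S/2}|(u)\le|h(u)|1_{S/2<u\le S}+CS^{-1/2}\hat R(S)\min(u/S,1).$$
Hence
$$\|\hat\theta_S-\hat\theta_{S/2}\|_w\le CS^{-\kappa}\hat R(S),\qquad|\hat\tau_S-\hat\tau_{S/2}|\le CS^{-3/2}\hat R(S).\tag{16}$$
By (3) and (9), on $\Omega$ we also have $\hat R(S)\le3\hat\sigma(S)+CS^{\kappa-\beta}$ for all $S\in\mathcal T$.

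If $\hat T>T$, then $\hat R(\hat T)>4\hat\sigma(\hat T)$, so $\hat\sigma(\hat T)\le C\hat T^{\kappa-\beta}$. As $\hat\sigma$ is nondecreasing,
$$\hat R(S)\le CS^{\kappa-\beta}\qquad\text{for }T<S\le\hat T.\tag{17}$$
If $\hat T<T$, the definition of $\hat T$ and (A) give
$$\hat R(S)\le4\hat\sigma(S)\le\frac{CS^\kappa(S^{1/2}+\log n)}{\sqrt n\,M_g(S)}\qquad\text{for }\hat T<S\le T.\tag{18}$$
Summing (16) over the powers of two between $T$ and $\hat T$, we get in both cases
$$\|\hat\theta-\hat\theta_T\|_w\le CT^{-\beta}+\frac{C(T^{1/2}+\log^2n)}{\sqrt n\,M_g(T)} .$$
By (11), inequality (13) applies to $(\hat T,\hat\tau)$. Together with (15), it yields
$$\mathbb E\big[1_\Omega\|Q_f\hat\Psi-\Phi^f\|_2^2\big]\le C\Big\{T^{-2\beta}+\frac{T+\log^4n}{nM_g(T)^2}\Big\}.\tag{19}$$
For $f\in\mathcal F_0$ this proves (4). $\square$

*Proof of Corollary 2.* The largest power of two $T\le T_n$ satisfies (5). For $\mathcal P(\alpha)$ this is because $\beta>\kappa$, and for $\mathcal E(s)$ because $M_g(T)\ge n^{-1/4}/L$. Then (4) gives the first claim.

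By (3), (9), (10) and (16)–(18), on $\Omega$,
$$|\hat\tau-\tau|\le CT^{\kappa-\beta-3/2}+\frac C{\sqrt n}\sum_{S}\frac{S^{\kappa-3/2}(S^{1/2}+\log n)}{M_g(S)},$$
where $S$ runs over the powers of two in $[1,T]$. For $\mathcal P(\alpha)$, the last term is $O(n^{-1/2}T^{\kappa+\alpha-1})=O(T^{\kappa-\beta-3/2})$. For $\mathcal E(s)$, it is $O(n^{-1/5})$. $\square$

*Proof of Theorem 3.* Both $T$ and $T'$ satisfy (5). On $\Omega$, we have $|\xi-\operatorname{Im}(\zeta/\Phi^p)|\le|\zeta/\Phi^p|^2$ on $[0,T']$. We accordingly split $\tilde\tau-\tau=\tau_{T'}(\rho+\xi)$ into three terms.

- By (3) and (10), $|\tau_{T'}(\rho)|^2\le CT'^{\,2\kappa-2\beta-3}\le C\psi_n$.
- The term $\tau_{T'}(\operatorname{Im}(\zeta/\Phi^p))$ is a centred mean of i.i.d. variables. Since $Y$ has a bounded density, Plancherel's formula bounds its variance by
$$\frac C{nT'^4}\int_{T'/2}^{T'}|\Phi^p|^{-2}\le\frac{CT'^{\,2\kappa+2\alpha-3}}n\le C\psi_n .$$
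- By Lemma 2, the remainder is at most $CT'^{\,2\kappa+2\alpha-1}/n\le CT'^{\,2\kappa-2\beta-1}$ on $\Omega$. This is $O(\psi_n^{1/2})$ because $\beta>\kappa+1/2$.

As $\mathbb P(\Omega^c)=o(\psi_n)$, the first claim follows.

Since $T\le T'$, (11) shows that (13) applies with $t=\tilde\tau$. By (12) and (14),
$$\mathbb E\|\tilde f-f\|_2^2\le CT^{2(\kappa-\lambda-\beta)}+C\psi_n\int_0^Tu^2w .$$
If $\kappa\le3/2$, the second term is $O(\psi_nT^{3-2\kappa}\log T)=o(\varphi_n)$. Otherwise it is $O(\psi_n)$.

If $\kappa\le2$, the first term is $O(\varphi_n)$. Otherwise it has order $n^{-(a+1)/(b+1)}$, where $a=2\beta-2\kappa+3\le b=2\beta+2\alpha$. It is then $O(n^{-a/b})=O(\psi_n)$. $\square$

*Proof of Theorem 4.* We use Assouad's lemma and the two-point method [21, Chapter 2]. All our densities have the form $f=c_0\gamma_\kappa+r\ge\gamma_\kappa/2$, with $c_0\in[1/2,1]$, a bounded moment of order $\eta$, and
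$$\int(1+|u|)^{2\beta}|\Phi^r|^2\le1,\qquad\sup_u(1+|u|)^{\kappa+1/2}|\Phi^r(u)|\le1/4.\tag{20}$$
By the Phragmén–Lindelöf principle, $|(1-iz)^\kappa\Phi^r(z)|\le1/4$ on $\mathbb C_+$. So $f\in\mathcal F_0$ for large $L$. Below, $\delta>0$ is a small constant.

The noise in (i) and (ii) is the product of independent Cauchy and Gamma$(\alpha)$ variables. Hence $(\gamma_\kappa*g)(x)\ge c/(1+x^2)$. Consider two densities of $\tau+X$, the first being at least $\gamma_\kappa/2$, and let $D$ be the Fourier transform of their difference. As in [7], Plancherel's formula bounds the divergence between the two laws of $Y$:
$$\chi^2\le C\int(|D|^2+|D'|^2)(1+|u|)^{-2\alpha}du.\tag{21}$$
Fix an integer $N>\kappa+\alpha$.

(i) Let $T=\lceil n^{1/(2\beta+2\alpha+1)}\rceil$. Take a nonzero $b\in C_c^\infty(0,1)$ whose moments of order $0,\dots,N$ vanish. Put $c_0=1$ and
$$r(x)=\delta T^{-\beta}\sum_{k=T}^{2T-1}\omega_kb(Tx-k),\qquad\omega_k\in\{0,1\}.$$
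This function is supported in $[1,2]$ and tends uniformly to $0$. We have $\|r^{(j)}\|_2\le C_j\delta T^{j-\beta}$ for all $j$, and $|\Phi^r(u)|\le\delta T^{-\beta}|\Phi^b(u/T)|$. This gives (20), the first part by interpolation.

Changing one $\omega_k$ moves $f$ by $c\delta^2T^{-2\beta-1}$ in squared norm, while (21) gives $\chi^2\le C\delta^2T^{-2\beta-2\alpha-1}\le C\delta^2/n$. Assouad's lemma yields the bound $cT^{-2\beta}$.

(ii) Let $T=n^{1/(2\beta+2\alpha)}$ and $\Delta=\delta T^{\kappa-\beta-3/2}$, so that $\Delta^2=\delta^2\psi_n$ and $\Delta T\to0$. Take $K\in C_c^\infty(1,2)$ with integral $1$ and vanishing moments of order $1,\dots,N$. Put $K_T=TK(T\cdot)$ and
$$r=\gamma_\kappa*\{K_T(\cdot+\Delta)-K_T\}.$$
The function in braces has integral zero, is supported in $(0,2/T)$ and is bounded by $C\Delta T^2$. Since $\kappa\ge1$, it follows that $|r|\le C\Delta T\gamma_\kappa$. So $\gamma_\kappa+r$ is a density. Moreover
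$$\Phi^r(u)=(1-iu)^{-\kappa}(e^{-i\Delta u}-1)\Phi^K(u/T).$$
This gives (20). Integrating over $|u|\le1$, it also gives $\|r\|_2\ge c\Delta$.

Compare $(\tau,f)=(0,\gamma_\kappa)$ with $(\Delta,\gamma_\kappa+r)$. Then
$$D(u)=(1-iu)^{-\kappa}(e^{i\Delta u}-1)\{1-\Phi^K(u/T)\},$$
so $|D|+|D'|\le C\Delta(1+|u|)^{1-\kappa}\min(1,|u/T|^N)$. As $\alpha+\kappa>3/2$, (21) gives $\chi^2\le C\Delta^2T^{3-2\kappa-2\alpha}=C\delta^2/n$. Both parameters are separated by at least $c\Delta$, which proves (ii).

(iii) Let $T=(A\log n)^{1/s}$ with $A$ large. Let $B$ be the Gamma density with shape $T^2$ and rate $T$. It has mean $T$, and
$$|\Phi^B(u)|=(1+u^2/T^2)^{-T^2/2}.$$
This is at least $e^{-u^2/2}$ and decays faster than any fixed power of $|u|$, uniformly in large $T$.

Choose $\phi$ such that $b(x)=B(x)\cos(Tx-\phi)$ has integral zero. Then $c\le\|b\|_2\le C$, and $|\Phi^b(u)|\le(5/4)^{-T^2/2}$ for $|u|\le T/2$. With $a=\delta T^{-\beta}$, the densities
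$$f_\pm=(1-a)\gamma_\kappa+a(B\pm b)$$
satisfy (20). Their moments of order $\eta$ are bounded since $aT^\eta\to0$, and $\|f_+-f_-\|_2\ge ca$.

Splitting the frequencies at $T/2$ and using $s\le2$, we get $\|b*g\|_2\le Ce^{-cT^s}$. Since $|b|\le B$, the Cauchy–Schwarz and Markov inequalities give, for any $x_0>0$,
$$\|b*g\|_1\le Cx_0^{1/2}e^{-cT^s}+CT^\eta x_0^{-\eta}.$$
For $x_0=n^{2/\eta}$ and large $A$, this is $o(1/n)$. The total variation distance between the laws of the two samples thus tends to $0$, and the risk is at least $ca^2$. $\square$

*Proof of Corollary 3.* Let $\Psi=\Phi^f/Q_f$ and $e_n=\|Q_f(\hat\Psi-\Psi)\|_2$. By (19), $e_n=O_{\mathbb P}(T_n^{-\beta})$. By (11) and $\theta(\infty)/\pi=m+\kappa/2$, we have $\hat m=m$ on $\Omega$.

Fix a norm $\|\cdot\|$ on the real even polynomials of degree at most $2m$. Each of them satisfies $|Q|\le C\|Q\|Q_f$ on $\mathbb R$. Let $\mathcal AQ$ and $\hat{\mathcal A}Q$ be the restrictions to $(\ell,\infty)$ of the inverse Fourier transforms of $Q\Psi$ and $Q\hat\Psi$. Then $\mathcal AQ_f=0$ and $\|(\hat{\mathcal A}-\mathcal A)Q\|_2\le Ce_n\|Q\|$.

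We claim that $Q_f$ spans the kernel of $\mathcal A$. The function $Q\Psi$ is holomorphic and $O((1+|z|)^{-1})$ in the upper half-plane, so its inverse transform vanishes on $(-\infty,0)$ by the Paley–Wiener theorem. If $\mathcal AQ=0$, this transform has compact support, so $Q\Phi^f/Q_f$ is entire. By (Z), $\Phi^f(\bar z_j)=\overline{\Phi^f(-z_j)}\ne0$. Hence $Q$ vanishes at each $\bar z_j$ with at least the multiplicity of $Q_f$. Being real, it is a multiple of $Q_f$.

So $\mathcal A$ is injective on the polynomials vanishing at $0$. For $D=\hat Q-Q_f$, the minimality of $\hat Q$ gives
$$c\|D\|\le\|\mathcal AD\|_2\le2\|\hat{\mathcal A}Q_f\|_2+Ce_n\|D\|\le Ce_n(1+\|D\|).$$
Thus, with probability tending to one, $\|D\|\le Ce_n$ and $\|\hat Q\hat\Psi-\Phi^f\|_2\le Ce_n$. This proves the rate.

Every $f\in\mathcal C$ satisfies (B) with $\kappa=1$: choose the $c_j$ to match its derivatives at $0$. Assumption (Z) excludes real zeros, so it implies (A) for some $L$. Common zeros come in pairs $\pm z$, so it suffices to consider $z\in\mathbb C_+$. There the zeros of $\Phi^f$ stay in a compact set, locally uniformly in $f$. Hence (Z) is an open condition.

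For density, fix $f\in\mathcal C$. Nonincreasing members of $\mathcal C$ are minimum phase by (6). By the proof of Theorem 1(i), the transforms of two distinct ones cannot have a real ratio on $\mathbb R$. So we can choose such a member $b$ for which the entire function
$$E(z)=\Phi^f(z)\Phi^b(-z)-\Phi^f(-z)\Phi^b(z)$$
is not identically zero. If $(f+tb)/(1+t)$ violates (Z) at $z\in\mathbb C_+$, then $E(z)=0$ and $t=-\Phi^f(z)/\Phi^b(z)$. This excludes only countably many $t>0$. Letting $t\to0$ through the other values completes the proof. $\square$
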